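\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\title{The cycle structure of permutations avoiding consecutive patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve, asymptotically, the problem of counting cyclic permutations that avoid a consecutive pattern. For every set of consecutive patterns with positive growth rate, and in particular for every single pattern of length at least $3$, the proportion of $n$-cycles among the avoiding permutations of length $n$ is asymptotic to $1/n$. This extends results of Stanley and Elizalde--Troyka on classes defined by descents. We also show that the whole cycle type of a random avoiding permutation is close in total variation to that of a uniform permutation. Both results hold for arbitrary nonnegative weights on patterns with positive growth rate. The proof starts from a plethystic substitution that turns the cycle enumerator of a coset of a Young subgroup into a determinant.
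\end{abstract}
\textbf{\small Keywords:} {\small consecutive patterns, cyclic permutations, cycle type, symmetric functions, plethysm}

\tableofcontents

\section{Introduction}

Write $\Sn_n$ for the group of permutations of $[n]=\{1,\dots,n\}$. The \textit{pattern} of a word of $m$ distinct numbers is the element of $\Sn_m$ whose letters are in the same relative order. Given $\Sigma\subseteq\Sn_m$, a permutation $\pi\in\Sn_n$ \textit{avoids} $\Sigma$ if no factor $\pi(i)\pi(i+1)\cdots\pi(i+m-1)$ has its pattern in $\Sigma$. Let $\av_n(\Sigma)$ count these permutations, and let $\av(\Sigma;\lambda)$ count those of cycle type $\lambda$. The \textit{growth rate} of $\Sigma$ is $\lim_n(\av_n(\Sigma)/n!)^{1/n}$. Elizalde \cite{Eli} proved that it is positive whenever $\Sigma$ consists of one pattern of length at least $3$.

Avoidance is a condition on one-line notation, and it is hard to combine with conditions on cycles. The question of counting pattern-avoiding cycles goes back to Stanley (see \cite{AE}). For consecutive patterns, the cases solved so far are those in which avoidance depends only on the descent set. There one has the theorem of Gessel and Reutenauer \cite{GR}, which expresses the number of permutations with a given descent set and cycle type as a scalar product of symmetric functions; see also \cite{DMP}. Stanley \cite{Sta} used it to count alternating cycles. Elizalde and Troyka \cite{ET} used it to count cycles avoiding a monotone consecutive pattern. In both cases the cycles form a fraction asymptotic to $1/n$ of the class.

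To our knowledge, no asymptotic formula was known for any non-monotone pattern, not even $132$. The limit theorems of Hamaker--Rhoades \cite{HR} and F\'eray--Kammoun \cite{FK} describe typical pattern counts in a conjugacy class, but avoidance is an exponentially rare event and lies beyond them.

We prove that for every $\Sigma$ with positive growth rate,
\begin{equation}\label{e-main1}
\av(\Sigma;(n))=\frac{\av_n(\Sigma)}{n}\bigl(1+O(n^{-1/20})\bigr)
\end{equation}
and
\begin{equation}\label{e-main2}
\sum_{\lambda\vdash n}\left|\frac{\av(\Sigma;\lambda)}{\av_n(\Sigma)}-\frac1{z_\lambda}\right|=O(n^{-1/20}\log n),
\end{equation}
where $n!/z_\lambda$ is the number of permutations of cycle type $\lambda$. Some hypothesis is needed, since only the identity avoids $21$.

Our proof shares a substitution with the method of Gessel and Zhuang \cite{GZ}. They attach a symmetric function to a set of permutations, expand it in power sums, and extract enumerative information by the plethystic substitution $k(1-\alpha)$. Their symmetric function is the quasisymmetric generating function of the set, and this is not symmetric for the $132$-avoiding permutations. We record the \emph{cycle type} in the power sums instead, cut the class into cosets of Young subgroups, and apply the substitution $1-\alpha$ to each coset. The result is a small determinant, which we can estimate.

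Section 2 collects definitions and the probabilistic estimates we need. The plethystic formula is proved in Section 3. We apply it to cyclic permutations in Section 4, obtaining \eqref{e-main1}, and pass to other cycle types in Section 5, obtaining \eqref{e-main2}. Section 6 lists what remains open.

\section{Preliminaries}

\subsection{Cycle enumerators and plethysm}

Let $l(\lambda)$ be the number of parts of a partition $\lambda$, and let $\lambda(\pi)$ be the cycle type of $\pi$. Note that $z_\lambda\le n^{l(\lambda)}$ for $\lambda\vdash n$. The plethystic substitution $f\mapsto f[1-\alpha]$ is the algebra homomorphism on symmetric functions that sends the power sum $p_i$ to $1-\alpha^i$. It is the map $\Theta_{y,1}$ of \cite{GZ}, with $y=-\alpha$. The \textit{cycle enumerator} of a nonempty set $\Pi\subseteq\Sn_n$ is
\[
Z(\Pi)=\frac1{|\Pi|}\sum_{\pi\in\Pi}p_{\lambda(\pi)}.
\]

\begin{lem}\label{l-der}
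The proportion of $n$-cycles in $\Pi$ is $-\frac1n\frac{d}{d\alpha}Z(\Pi)[1-\alpha]\big|_{\alpha=1}$.
\end{lem}

\begin{proof}
The polynomial $p_\lambda[1-\alpha]=\prod_i(1-\alpha^{\lambda_i})$ vanishes to order $l(\lambda)$ at $\alpha=1$. For $\lambda=(n)$ its derivative there is $-n$.
\end{proof}

This is the classical fact that hook characters detect $n$-cycles, which Alon and Kozma \cite{AK} used in another random model.

\subsection{Weights and a cutting inequality}

Fix $m\ge2$ and a function $w\colon\Sn_m\to[0,1]$. The \textit{weight} $w(u)$ of a word $u$ of distinct numbers is the product of the values of $w$ on the patterns of its factors of length $m$. Avoidance of $\Sigma$ is the case where $w$ is $0$ on $\Sigma$ and $1$ elsewhere. Put
\[
a_n=\frac1{n!}\sum_{\pi\in\Sn_n}w(\pi)=\E\,w(U_1\cdots U_n),
\]
where the $U_i$ are independent and uniform in $[0,1]$. Since $a_{n+n'}\le a_na_{n'}$, Fekete's lemma shows that $\rho=\lim a_n^{1/n}$ exists and that $a_n\ge\rho^n$.

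\emph{Throughout the paper we assume that $\rho>0$.} We let $\mu$ be the probability measure $\mu(\pi)=w(\pi)/(n!\,a_n)$ on $\Sn_n$. All constants depend only on $m$ and $w$, and $n$ is taken to be large.

The next result says that cutting a permutation into factors costs only a constant per cut.

\begin{prop}\label{p-cut}
There is a constant $K_0$ with the following property. Suppose that $[n]$ is partitioned into intervals $X_1,\dots,X_r$, and also into sets $Y_1,\dots,Y_r$ with $|Y_i|=|X_i|$. Then
\[
\mu\bigl(\pi(X_i)=Y_i\text{ for all }i\bigr)\le K_0^r\,\frac{|X_1|!\cdots|X_r|!}{n!}.
\]
\end{prop}

The proof uses the overlap graph, as in the work of Ehrenborg, Kitaev, and Perry \cite{EKP}. Its vertex set is $\Sn_{m-1}$. Each $\sigma\in\Sn_m$ with $w(\sigma)>0$ gives an edge from the pattern of the first $m-1$ letters of $\sigma$ to the pattern of its last $m-1$ letters. A \textit{window} of a word is a factor of length $m-1$. The windows of a word of positive weight trace a walk in this graph.

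A word \textit{lies in} a strongly connected component $S$ if all its windows have their patterns in $S$. Let $a_n^S$ be the contribution of such words to $\E\,w(U_1\cdots U_n)$. This sequence is also submultiplicative, so $\rho_S=\lim(a_n^S)^{1/n}$ exists and $a_n^S\ge\rho_S^n$. A window is \textit{$\eta$-separated} if its letters, together with $0$ and $1$, are at mutual distance at least $\eta$. Let $b_n^S(\eta)$ be the contribution to $a_n^S$ of the words whose first and last windows are $\eta$-separated.

\begin{lem}\label{l-bridge}
Suppose that $\rho_S>0$, that $u\in S$, and that the vertex $v$ is reachable from $u$. Then there are an integer $g\ge1$ and a walk from $u$ to $v$, called a \emph{bridge}, with the following property. For each $\eta>0$ there is $c>0$ such that, for all $\eta$-separated windows $y,z$ with patterns $u,v$, the word $yU_1\cdots U_gz$ traces this walk with probability at least $c$.
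\end{lem}

\begin{proof}
A walk on $h$ letters prescribes the relative order of any two letters at distance less than $m$. Every walk is traced by some word, because the letters can be chosen one at a time. So these prescriptions generate a partial order on the positions. Call the walk \textit{loose} if no position in the first window is comparable with a position in the last.

If a walk is not loose, its partial order contains a chain with at least $h/m-2$ elements. The word $U_1\cdots U_h$ then traces it with probability at most $1/\lceil h/m-2\rceil!$. There are at most $m!^h$ walks and $\rho_S>0$, so $S$ contains a loose walk with $h\ge2m$. Extend it to a walk from $u$ to $v$. The extension is still loose: a generating relation cannot jump over a window, so a chain joining the new end windows would contain a chain joining the old ones and staying between them.

Now let $h$ be the number of letters of the extended walk, and fix a linear extension $e\colon[h]\to[h]$ of its partial order. For an interior position $x$, let $f(x)$ be the largest letter of $y$ or $z$ at a position below $x$, or $0$ if there is none. Suppose that the letter at each interior $x$ lies between $f(x)+\eta(e(x)-1)/h$ and $f(x)+\eta e(x)/h$. Then all relations hold. Indeed, if $x$ is below an end position, then by looseness all end positions below $x$ are in the same window as that position, so $f(x)$ is at least $\eta$ less than its letter. The other relations are immediate. Thus we may take $c=(\eta/h)^h$.
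\end{proof}

We fix one bridge for each pair $(u,v)$ as in the lemma.

\begin{lem}\label{l-comp}
If $\rho_S>0$, then $a_n^S=O(\rho_S^n)$, and there is $\eta>0$ such that $b_n^S(\eta)\ge\rho_S^n/2$ for all $n\ge2m$.
\end{lem}

\begin{proof}
A random window fails to be $\eta$-separated with probability $O(\eta)$. Hence
\begin{equation}\label{e-sep}
a_n^S\le b_n^S(\eta)+C\eta\,a^S_{n-m+1}
\end{equation}
for a constant $C$. Some pair of first and last patterns accounts for at least $b_n^S(\eta)/(m-1)!^2$. Joining $j$ such words by bridges, which stay in $S$, gives
\[
a^S_{jn+(j-1)g}\ge\bigl(c\,b_n^S(\eta)\bigr)^j
\]
with $c=c(\eta)>0$. Letting $j\to\infty$ shows that $b_n^S(\eta)=O(\rho_S^n)$ for each fixed $\eta$. Choose $\eta$ with $C\eta\le\rho_S^m/2$. Then \eqref{e-sep} and induction give $a_n^S=O(\rho_S^n)$. The second claim follows from \eqref{e-sep} with a smaller $\eta$, since $a_n^S\ge\rho_S^n$.
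\end{proof}

\begin{proof}[Proof of Proposition \ref{p-cut}]
Given $\pi$ of positive weight, assign to each position the component of the window that starts there. Assign the last $m-2$ positions to the component of the last window. We call this assignment the \textit{itinerary} of $\pi$. It divides $[n]$ into at most $(m-1)!$ runs, one for each component visited. Intersecting the runs with the $X_i$ gives at most $r+(m-1)!$ pieces. For a uniform permutation with $\pi(X_i)=Y_i$ for all $i$, the patterns of the pieces are independent and uniform. Therefore
\begin{equation}\label{e-itin}
\sum_{\pi\,:\,\pi(X_i)=Y_i}w(\pi)\le\prod_i|X_i|!\;\sum_{\text{itineraries}}\ \prod_{\text{pieces}}a^S_{h},
\end{equation}
where $S$ and $h$ are the component and the length of the piece. The case $r=1$ shows that $\rho=\max_S\rho_S$.

Call $S$ \textit{critical} if $\rho_S=\rho$, and let $d+1$ be the largest number of critical components that a walk can visit. By Lemma \ref{l-comp}, $a_h^S\le C\rho^h$ for critical $S$. For the other components, $a_h^S\le C(\theta\rho)^h$ with a constant $\theta<1$. The lengths of the non-critical runs thus contribute convergent geometric series, and the lengths of the critical runs can be chosen in $O(n^d)$ ways. So the sum over itineraries in \eqref{e-itin} is $O(C^rn^d\rho^n)$.

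It remains to prove that $a_n\ge c\,n^d\rho^n$ for some $c>0$. Take critical components $S_0,\dots,S_d$ visited in this order by a walk. For each decomposition $n=n_0+\dots+n_d$ with all $n_i\ge2m$, take words of length $n_i$ lying in $S_i$ with separated end windows, and join them by bridges. By Lemmas \ref{l-bridge} and \ref{l-comp}, the resulting words contribute at least $c'\rho^n$ to $a_n+a_{n+1}+\dots+a_{n+G}$, where $c'>0$ and $G$ are constants. Each word arises from boundedly many decompositions, because the times at which it enters the $S_i$ determine the $n_i$ up to $O(1)$. The number of decompositions has order $n^d$, and $a_{n+j}\le a_n$. The bound follows.
\end{proof}

We use two standard inequalities. Hoeffding's inequality \cite{Hoe} says that if $T$ is a uniform $r$-element subset of $[n]$, then $|T\cap Y|$ differs from $r|Y|/n$ by at least $t$ with probability at most $2e^{-2t^2/r}$. Azuma's inequality \cite{Azu} says that a sum of at most $L$ successively revealed indicators differs from the sum of their conditional expectations by at least $t$ with probability at most $2e^{-t^2/(2L)}$.

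\begin{cor}\label{c-spread}
There is a constant $K\ge1$ such that
\begin{enumerate}
\item[\textup{(a)}] for distinct positions $x_1,\dots,x_r$ and any values $y_1,\dots,y_r$,
\[
\mu\bigl(\pi(x_i)=y_i\text{ for all }i\bigr)\le(K/n)^r;
\]
\item[\textup{(b)}] for an interval $X$ and any set $Y$, the number $|\pi(X)\cap Y|$ differs from $|X||Y|/n$ by at least $t$ with probability at most $Ke^{-2t^2/|X|}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), cut $[n]$ into the singletons $\{x_i\}$ and the gaps between them, and sum Proposition \ref{p-cut} over the sets of values in the gaps. This gives the bound $K_0^{2r+1}(n-r)!/n!$, and $n!/(n-r)!\ge(n/e)^r$. In the same way, $\mu(\pi(X)=T)\le K_0^3/\binom n{|X|}$ for every $T$, so (b) follows from Hoeffding's inequality.
\end{proof}

\subsection{Bins and frozen positions}

For $q\le n$, the \textit{$q$-bins} are the intervals $B_j=\{x\in[n]:\lceil qx/n\rceil=j\}$, where $1\le j\le q$. Their sizes are within $1$ of $n/q$. A position $x$ of $\pi$ is \textit{$q$-frozen} if there is a position $x'$ with $0<|x-x'|<m$ such that $\pi(x)$ and $\pi(x')$ lie in the same $q$-bin. We call $x'$ a \textit{witness} for $x$; it is $q$-frozen too. The other positions are \textit{$q$-free}.

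\begin{lem}\label{l-pairs}
From any $r$ frozen positions one can choose $\lceil r/4m\rceil$, and a witness for each, so that the resulting pairs are disjoint.
\end{lem}

\begin{proof}
Choose greedily. After choosing a pair, discard the fewer than $4m$ positions that are at distance less than $m$ from one of its members.
\end{proof}

From now on, let
\[
q=\lfloor n^{1/20}\rfloor\quad\text{and}\quad\hat q=q^6.
\]
Each $q$-bin is a union of $q^5$ of the $\hat q$-bins. Without a prefix, the words ``bin'', ``free'' and ``frozen'' refer to $q$. Fix a large constant $C_1$. We call $\pi$ \textit{good} if, for every $\hat q$-bin $X$ and every $q$-bin $Y$,
\begin{enumerate}
\item[(G1)] $|\pi(X)\cap Y|$ differs from $n/q^7$ by at most $n/q^8$;
\item[(G2)] at most $C_1n/q^8$ frozen positions $x\in X$ have $\pi(x)\in Y$;
\item[(G3)] at most $C_1n/\hat q$ positions are $\hat q$-frozen.
\end{enumerate}

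\begin{lem}\label{l-good}
The probability that $\pi$ is not good is at most $\exp(-n^{1/3})$.
\end{lem}

\begin{proof}
Apply Corollary \ref{c-spread} (b) with $t=n/(2q^8)$. Since $|X|\le2n/q^6$, each instance of (G1) fails with probability at most $K\exp(-\sqrt n/4)$.

Next let $s\in\{q,\hat q\}$, let $Y$ be an $s$-bin, and let $X$ be any set of positions. Suppose that at least $4mr$ of the $s$-frozen positions in $X$ have values in $Y$. Lemma \ref{l-pairs} gives $r$ disjoint pairs with all values in $Y$. By Corollary \ref{c-spread} (a), this has probability at most
\[
\binom{2m|X|}{r}\Bigl(\frac{2K}{s}\Bigr)^{2r}\le\Bigl(\frac{8emK^2|X|}{rs^2}\Bigr)^r,
\]
which is at most $e^{-r}$ for $r=\lceil8e^2mK^2|X|/s^2\rceil$. For (G2), take $s=q$ and let $X$ be a $\hat q$-bin. For (G3), take $s=\hat q$ and $X=[n]$, and add over the $\hat q$-bins $Y$. In both cases $r\ge n^{2/5}$. A union bound finishes the proof.
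\end{proof}

\section{A general plethystic formula}

\subsection{Cosets of Young subgroups}

Let $V_1,\dots,V_q$ be disjoint nonempty subsets of $[n]$ with union $V$. Let $\Pi$ be a coset $\{g\pi_0\}$, where $g$ ranges over the permutations that preserve each $V_j$ and fix every point outside $V$.

For $v\in V$ and $\pi\in\Pi$, let $d(v)$ be the least $d\ge1$ with $\pi^d(v)\in V$, and define $j(v)$ by $\pi^{d(v)}(v)\in V_{j(v)}$. Neither number depends on the choice of $\pi\in\Pi$, and neither do the cycles of $\pi$ that avoid $V$. Define a $q\times q$ matrix $P(\alpha)$ by
\[
P(\alpha)_{ij}=\frac1{|V_i|}\sum_{v\in V_i,\ j(v)=j}\alpha^{d(v)}.
\]

\begin{thm}\label{t-pleth}
We have
\[
Z(\Pi)[1-\alpha]=\det\bigl(I-P(\alpha)\bigr)\prod_\kappa\bigl(1-\alpha^{|\kappa|}\bigr),
\]
where $\kappa$ ranges over the cycles that avoid $V$.
\end{thm}

When $q=1$ and $V=[n]$, this is the familiar identity $h_n[1-\alpha]=1-\alpha$.

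\begin{proof}
For $\pi\in\Pi$, let $\tilde\pi$ be the permutation $v\mapsto\pi^{d(v)}(v)$ of $V$. Let $M_\pi$ be the $V\times V$ matrix with entry $\alpha^{d(v)}$ in position $(v,\tilde\pi(v))$ and zeros elsewhere. The cycles of $\tilde\pi$ correspond to the cycles of $\pi$ that meet $V$, so
\[
p_{\lambda(\pi)}[1-\alpha]=\det(I-M_\pi)\prod_\kappa\bigl(1-\alpha^{|\kappa|}\bigr).
\]
The average $\bar M$ of the matrices $M_\pi$ has $(v,v')$ entry $\alpha^{d(v)}/|V_{j(v)}|$ if $v'\in V_{j(v)}$, and $0$ otherwise. We claim that each principal minor of $\bar M$ is the average of the corresponding minors of the $M_\pi$.

Suppose that the index set contains two elements of the same $V_j$. Multiplying $\pi$ on the left by their transposition exchanges two columns, so the average is $0$. The minor of $\bar M$ has two equal columns and also vanishes. Now suppose that the index set meets each $V_j$ at most once. Then the selected columns of $M_\pi$ depend on different factors of the Young subgroup. They are therefore independent, and the claim follows from multilinearity.

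Hence the average of $\det(I-M_\pi)$ is $\det(I-\bar M)$. Write $\bar M=FG$, where $F$ is the $V\times[q]$ matrix with entries $\alpha^{d(v)}$ in the positions $(v,j(v))$, and $G$ is the $[q]\times V$ matrix with entries $1/|V_j|$ in the positions $(j,v)$ with $v\in V_j$. Then $GF=P(\alpha)$, and $\det(I-FG)=\det(I-GF)$.
\end{proof}

Let $P=P(1)$, and let $J$ be the $q\times q$ matrix with entries $J_{ij}=|V_j|/|V|$.

\begin{cor}\label{c-best}
If some cycle avoids $V$, then $\Pi$ contains no $n$-cycles. Otherwise the proportion of $n$-cycles in $\Pi$ is $\det(I-P+J)/|V|$.
\end{cor}

\begin{proof}
The first statement is clear. For the second, let $\mathbf1$ be the all-ones column vector and let $u$ be the row vector $(|V_j|/|V|)_j$, so that $J=\mathbf1u$. We have $P\mathbf1=\mathbf1$, and $uP=u$ because $\tilde\pi$ is a bijection. Decomposing the space into the span of $\mathbf1$ and the kernel of $u$ shows that the adjugate of $I-P$ is $\det(I-P+J)\,J$. By Jacobi's formula,
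\[
-\frac{d}{d\alpha}\det\bigl(I-P(\alpha)\bigr)\Big|_{\alpha=1}=\det(I-P+J)\;uP'(1)\mathbf1 .
\]
Finally, $uP'(1)\mathbf1=\sum_vd(v)/|V|=n/|V|$. Apply Lemma \ref{l-der} and Theorem \ref{t-pleth}.
\end{proof}

Corollary \ref{c-best} is a form of the BEST theorem on Eulerian circuits \cite{BEST}, combined with the matrix-tree theorem.

\subsection{Cells}

Given $\pi$, let $V_j$ be the set of values in the bin $B_j$ that occur at free positions. The \textit{cell} of $\pi$ is the set of permutations obtained from $\pi$ by permuting each $V_j$ arbitrarily. We define $\hat q$-cells in the same way, using $\hat q$-bins and $\hat q$-free positions.

\begin{lem}\label{l-cell}
The cells partition $\Sn_n$, and $\mu$ is constant on each cell. The same holds for $\hat q$-cells.
\end{lem}

\begin{proof}
All members of a cell assign the same bin to each position. So they have the same free positions and the same sets $V_j$. Consider two positions at distance less than $m$. If their values lie in different bins, the bins determine their relative order. If their values lie in the same bin, both positions are frozen and the values do not move. Hence all factors of length $m$ keep their patterns.
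\end{proof}

\section{Cyclic permutations}

\begin{thm}\label{t-cyc}
We have $\mu(\pi\text{ is an $n$-cycle})=\dfrac1n\bigl(1+O(n^{-1/20})\bigr)$.
\end{thm}

To prove this we must control the paths of $\pi$ that run through frozen positions. A \textit{frozen cycle} is a cycle of $\pi$ all of whose elements are frozen positions. These are exactly the cycles that avoid $V$. A \textit{return} is a sequence of distinct positions $x_0,\dots,x_r$, with $r\ge1$ and $x_{i+1}=\pi(x_i)$, such that $x_0,\dots,x_{r-1}$ are frozen, $x_r$ is free, and $\pi(x_r)$ lies in the bin of $x_0$ or in the bin of $x_r$. Let $\mathcal C$ and $\mathcal R$ be the numbers of frozen cycles and of returns.

\begin{lem}\label{l-paths}
We have $\E[\mathcal C\,\mathbf 1_{\mathrm{good}}]=O(1/q)$ and $\E[\mathcal R\,\mathbf 1_{\mathrm{good}}]=O(n/q^2)$.
\end{lem}

\begin{proof}
By (G2), a good permutation has $O(n/q)$ frozen positions. So we need only consider frozen cycles $(x_0\cdots x_{r-1})$ and returns $x_0,\dots,x_r$ with $r=O(n/q)$.

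A cycle of length $r$ can be written down in at most $n^r$ ways, and each occurs with probability at most $(K/n)^r$. If it is frozen, then Lemma \ref{l-pairs} selects $h=\lceil r/4m\rceil$ of the $x_i$, with witnesses forming disjoint pairs. The selected indices can be chosen in at most $2^r$ ways, and the displacement of each witness in at most $2m$ ways. There are two possibilities for each witness.

If the witness is one of $x_0,\dots,x_{r-1}$, we choose its index in at most $r$ ways. That term of the sequence is then determined, so the count is multiplied by at most $r/n$. Otherwise, we choose the value of $\pi$ at the witness in at most $2n/q$ ways. This prescribes one more value of $\pi$, so by Corollary \ref{c-spread} (a) the bound is multiplied by at most $2K/q$.

The expected number of frozen cycles of length $r$ is therefore at most
\begin{equation}\label{e-r}
(2K)^r\Bigl(2m\Bigl(\frac rn+\frac{2K}q\Bigr)\Bigr)^{h}\le(2K)^r\Bigl(\frac Cq\Bigr)^{\lceil r/4m\rceil}
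\end{equation}
for a constant $C$. For large $q$, the sum of the right side over $r\ge1$ is $O(1/q)$.

For a return we argue in the same way, and also choose $x_r$ in at most $n$ ways and $\pi(x_r)$ in at most $4n/q$ ways. The position $x_r$ is free, so it is not a witness, and prescribing $\pi(x_r)$ contributes a further factor $K/n$. Thus \eqref{e-r} is multiplied by $4Kn/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cyc}]
Let $\zeta(\pi)$ be the proportion of $n$-cycles in the cell of $\pi$. By Lemma \ref{l-cell}, the required probability is $\E\,\zeta$. By Lemma \ref{l-good}, the permutations that are not good contribute a negligible amount. So let $\pi$ be good.

Put $A^0_{ij}=|\pi(B_i)\cap B_j|$. Adding (G1) and (G2) over the $\hat q$-bins in $B_i$, we find that $A^0_{ij}=n/q^2+O(n/q^3)$, and that $O(n/q^3)$ frozen positions in $B_i$ have values in $B_j$. In particular, each bin contains $O(n/q^2)$ frozen positions and $O(n/q^2)$ values of frozen positions. Hence
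\[
|V_j|=\frac nq\bigl(1+O(1/q)\bigr)\quad\text{and}\quad|V|=n\bigl(1+O(1/q)\bigr).
\]

Let $A_{ij}=|V_i|P_{ij}$ be the number of $v\in V_i$ with $j(v)=j$. If $v$ and $\pi^{-1}(v)$ are both free, then $v\in V$ and $d(v)=1$, so $v$ contributes to the same entry of $A$ as of $A^0$. All but $O(n/q^2)$ elements of each bin are of this kind. It follows that $\sum_j|P_{ij}-1/q|=O(1/q)$ for each $i$. So the absolute values in each row of $R=P-J$ have sum $O(1/q)$. This gives $|\tr R^k|\le q(C/q)^k$ for all $k\ge1$, with $C$ a constant. Therefore $\tr R=O(1)$ and
\[
\det(I-R)=\exp\Bigl(-\sum_{k\ge1}\frac{\tr R^k}k\Bigr)=1+O\bigl(|\tr R|+1/q\bigr).
\]

To estimate $\tr R=\tr P-1$, we compare the diagonals of $A$ and $A^0$. An element $v$ that contributes to one diagonal but not the other is of one of three kinds:
\begin{enumerate}
\item[(i)] $v$ is frozen and $\pi(v)$ lies in the bin of $v$;
\item[(ii)] $v$ is free, $\pi^{-1}(v)$ is frozen, and $\pi(v)$ lies in the bin of $v$;
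\item[(iii)] $v\in V$ is frozen and $\pi^{d(v)}(v)$ lies in the bin of $v$.
\end{enumerate}
There are $O(n/q^2)$ elements of the first kind. The second kind gives the return $\pi^{-1}(v),v$, and the third gives the return $v,\pi(v),\dots,\pi^{d(v)-1}(v)$. Since $\sum_iA^0_{ii}/|V_i|=1+O(1/q)$, we obtain $\tr R=O(1/q+q\mathcal R/n)$.

Corollary \ref{c-best} now shows that, for good $\pi$,
\[
|n\zeta(\pi)-1|=O\bigl(1/q+q\mathcal R/n+\mathcal C\bigr).
\]
Taking expectations and using Lemma \ref{l-paths} completes the proof.
\end{proof}

Taking $w$ with values in $\{0,1\}$ gives \eqref{e-main1}. If $w$ is strictly positive, then $\rho>0$ automatically, and rescaling $w$ does not change $\mu$. We obtain the following corollary, in which $\operatorname{occ}_\sigma(\pi)$ is the number of factors of $\pi$ with pattern $\sigma$.

\begin{cor}
Let $\sigma$ be a pattern of length at least $3$, and fix $t\ge0$. With the convention $0^0=1$,
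\[
\sum_{\substack{\pi\in\Sn_n\\ \pi\textup{ an $n$-cycle}}}t^{\operatorname{occ}_\sigma(\pi)}\sim\frac1n\sum_{\pi\in\Sn_n}t^{\operatorname{occ}_\sigma(\pi)}.
\]
\end{cor}

For example, Elizalde and Noy \cite{EN} showed that the $132$-avoiding permutations have exponential generating function $\bigl(1-\int_0^xe^{-s^2/2}\,ds\bigr)^{-1}$, whose dominant singularity is a simple pole $x_0\approx1.2755$. The number of $132$-avoiding $n$-cycles is therefore asymptotic to
\[
(n-1)!\;e^{x_0^2/2}\,x_0^{-n-1}.
\]

\section{Cycle type}

Write $\mu(\lambda)$ for the probability that $\pi$ has cycle type $\lambda$.

\begin{thm}\label{t-type}
There is a constant $C$ such that
\begin{enumerate}
\item[\textup{(a)}] $z_\lambda\,\mu(\lambda)\ge1-C\,l(\lambda)\,n^{-1/20}$ for every $\lambda\vdash n$;
\item[\textup{(b)}] $z_\lambda\,\mu(\lambda)\le1+C\,l(\lambda)\,n^{-1/20}$ if every part of $\lambda$ is at least $n^{19/20}$;
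\item[\textup{(c)}] $\sum_{\lambda\vdash n}|\mu(\lambda)-1/z_\lambda|\le C\,n^{-1/20}\log n$.
\end{enumerate}
\end{thm}

We reduce to Theorem \ref{t-cyc} by merging cycles with a transposition that stays inside a cell. Switching arguments of this general kind are standard; Cavenagh, Greenhill, and Wanless \cite{CGW} used them to compare cycle types in Latin squares.

Let $\pi$ have cycle type $\lambda$. A \textit{listing} of $\pi$ is an arrangement $x_1,\dots,x_n$ of $[n]$ whose consecutive \textit{blocks}, of lengths $\lambda_1,\lambda_2,\dots$, are the cycles of $\pi$. There are exactly $z_\lambda$ listings of $\pi$.

Give the position $x$ the \textit{color} $c(x)=j$ if $x$ is free and $\pi(x)\in B_j$, and the color $c(x)=0$ if $x$ is frozen. Let $\varphi(x)$ be the $\hat q$-bin containing $\pi(x)$. The function $\varphi$ determines all the colors, and it determines whether $\pi$ is good.

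Given $\varphi$ and $\lambda$, define a random sequence $y_1,\dots,y_n$ of positions, divided into blocks of lengths $\lambda_1,\lambda_2,\dots$. The first term of each block is uniform in $[n]$. Every other term $y_t$ is uniform in the $\hat q$-bin $\varphi(y_{t-1})$. Our first lemma compares listings with this Markov chain.

\begin{lem}\label{l-walk}
Let $l(\lambda)\le q$, and condition $\mu$ on a good function $\varphi$ of positive probability. Let $\mathcal E$ be any set of color sequences. The probability that $\pi$ has type $\lambda$ and has a listing with colors in $\mathcal E$ is at most
\[
\exp\bigl(O(n^{7/10}\log n)\bigr)\cdot\Pr\bigl((c(y_1),\dots,c(y_n))\in\mathcal E\bigr).
\]
\end{lem}

\begin{proof}
Say that two positions are in the same \textit{class} if they lie in the same $\hat q$-bin, have the same value of $\varphi$, and have the same color. There are at most $2\hat q^2$ classes. Let $n_1,n_2,\dots$ be their sizes, and let $b_1,b_2,\dots$ be the sizes of the $\hat q$-bins.

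Fix a sequence of classes that comes from some listing. At most $\prod_in_i!$ permutations have a listing with this sequence. Let $F$ be the number of $\hat q$-frozen positions. The $\hat q$-cell of each of these permutations has at least $n^{-F}\prod_jb_j!$ elements, all with the same $\varphi$. By Lemma \ref{l-cell}, the total conditional probability of these permutations is at most
\[
n^F\,\frac{\prod_in_i!}{\prod_jb_j!}\le n^F(en)^{2\hat q^2}\,\frac{\prod_in_i^{n_i}}{\prod_jb_j^{b_j}}.
\]
Here we used $(r/e)^r\le r!\le er(r/e)^r$.

In the fixed sequence, class $i$ occurs $n_i$ times, and the classes in the $j$th $\hat q$-bin occur $b_j$ times in all. So the Markov chain produces this sequence of classes with probability at least $n^{-l(\lambda)}\prod_in_i^{n_i}/\prod_jb_j^{b_j}$. By (G3), $F=O(n^{7/10})$, and $\hat q^2\le n^{3/5}$. Summing over the sequences with colors in $\mathcal E$ proves the lemma.
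\end{proof}

Call a block \textit{long} if its length $L$ is at least $n^{19/20}$. For a large constant $C_2$, a listing is \textit{balanced} if, in each long block, each of the following numbers is within $C_2L/q^2$ of $L/q$:
\begin{enumerate}
\item[(B1)] for each $j\ge1$, the number of entries of color $j$;
\item[(B2)] for each $1\le s<L$, the number of entries that have the same nonzero color as the entry $s$ places later, reading the block cyclically.
\end{enumerate}

\begin{lem}\label{l-bal}
If $l(\lambda)\le q$, then the probability that $\pi$ has type $\lambda$ and has an unbalanced listing is at most $2\exp(-n^{1/3})$.
\end{lem}

\begin{proof}
Fix a good $\varphi$. By (G1) and (G2), the proportion of positions of color $j\ge1$ in any $\hat q$-bin is $1/q+O(1/q^2)$, and the proportion of color $0$ is $O(1/q)$. The same estimates therefore hold for the conditional law of $c(y_t)$ given the earlier terms.

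Consider a long block of the chain, and renumber its terms $y_1,\dots,y_L$. For $1\le h<L$, let $M_h$ be the number of $t\le L-h$ with $c(y_t)=c(y_{t+h})\ne0$. Apply Azuma's inequality, with deviation $L/q^2$, to the number of entries of each color and to each $M_h$. Each application fails with probability at most $2\exp(-L/(2q^4))\le2\exp(-n^{3/4}/2)$. If none fails, then (B1) holds, there are $O(L/q)$ entries of color $0$, and
\[
M_h=(L-h)/q+O(L/q^2).
\]
The number in (B2) is $M_s+M_{L-s}$, so (B2) holds as well.

Thus the chain is unbalanced with probability at most $\exp(-n^{3/4}/3)$. Lemmas \ref{l-walk} and \ref{l-good} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-type}]
Give each listing of $\pi$ the mass $\mu(\pi)$. The total mass of the listings of type $\lambda$ is then $W(\lambda)=z_\lambda\mu(\lambda)$. Part (a) is trivial for $l(\lambda)>q$ if $C$ is large, and the partitions in (b) have $l(\lambda)\le q$. So assume that $l=l(\lambda)\le q$. Then the first block is long. By Lemma \ref{l-bal}, the listings of those permutations that have an unbalanced listing have total mass at most $2n^q\exp(-n^{1/3})\le n^{-2}$.

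Suppose that $l\ge2$. Let $L=\lambda_1+\lambda_l$ and $\lambda'=(L,\lambda_2,\dots,\lambda_{l-1})$. Take a listing of type $\lambda'$ in which $c(x_{\lambda_1})=c(x_L)\ne0$, and exchange the values of $\pi$ at the positions $x_{\lambda_1}$ and $x_L$. The new permutation lies in the same cell, so it has the same mass and the same colors. The first cycle has split into $(x_1\cdots x_{\lambda_1})$ and $(x_{\lambda_1+1}\cdots x_L)$. Move the second piece to the end. We obtain a listing of type $\lambda$ in which the final entries of the first and last blocks have the same nonzero color.

This is a mass-preserving bijection between the two sets of listings just described. We compute their common mass $D$ in two ways.

Rotating a block permutes the listings of a given permutation. Averaging over rotations of the first block of type $\lambda'$ and using (B2), we get
\[
D=\frac{1+O(1/q)}q\,W(\lambda')+O(n^{-2}).
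\]
Now average over rotations of the first and last blocks of type $\lambda$. For a balanced listing, the fraction of rotations that satisfy the condition is $\sum_{j\ge1}f_jf'_j$, where $f_j$ and $f'_j$ are the frequencies of color $j$ in these two blocks. By (B1) we have $f_j=(1+O(1/q))/q$. Moreover $\sum_{j\ge1}f'_j\le1$, and this sum is $1-O(1/q)$ if the last block is long. Comparing the two computations gives
\[
W(\lambda)\ge\bigl(1-O(1/q)\bigr)W(\lambda')-O(1/n)
\]
in all cases, and
\[
W(\lambda)\le\bigl(1+O(1/q)\bigr)W(\lambda')+O(1/n)
\]
when the last block is long. By Theorem \ref{t-cyc}, $W((n))=1+O(1/q)$. Since $l\le q$, parts (a) and (b) follow by induction on $l$.

Finally, $\mu(\lambda)$ and $1/z_\lambda$ both sum to $1$. So by (a),
\[
\sum_\lambda\Bigl|\mu(\lambda)-\frac1{z_\lambda}\Bigr|=2\sum_\lambda\max\Bigl(\frac1{z_\lambda}-\mu(\lambda),0\Bigr)\le2Cn^{-1/20}\sum_\lambda\frac{l(\lambda)}{z_\lambda}.
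\]
The last sum is the expected number of cycles of a uniform permutation, namely $1+\frac12+\dots+\frac1n$. This proves (c), after enlarging $C$.
\end{proof}

Part (c) contains \eqref{e-main2}. It transfers every distributional limit theorem about the cycle lengths of a uniform permutation to pattern-avoiding permutations. We record two examples.

\begin{cor}
Let $\Sigma$ have positive growth rate. Then
\begin{enumerate}
\item[\textup{(a)}] the number of $\Sigma$-avoiding derangements of length $n$ is
\[
\bigl(e^{-1}+O(n^{-1/20}\log n)\bigr)\av_n(\Sigma);
\]
\item[\textup{(b)}] if $N$ is the number of cycles of a uniformly random $\Sigma$-avoiding permutation of length $n$, then $(N-\log n)/\sqrt{\log n}$ converges in distribution to a standard normal variable.
\end{enumerate}
\end{cor}

\section{Conclusion}

For every set of consecutive patterns with positive growth rate, we have found the asymptotic number of avoiding cycles and shown that avoidance is asymptotically invisible to the cycle type. The plethystic substitution $1-\alpha$ is useful here even though the class has no symmetric quasisymmetric generating function, because it can be applied to one coset at a time.

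Several questions remain. We have not tried to optimize the exponent $1/20$, and it would be interesting to know the true size of the error in \eqref{e-main1} for a pattern such as $132$. We have proved the pointwise upper bound in Theorem \ref{t-type} (b) only when all cycles are long, although we expect it whenever there are few cycles. Our estimates say nothing about cycle types with very many cycles, such as those of involutions. Finally, the argument does not apply to classical pattern avoidance, for which Lemma \ref{l-cell} fails.

\end{document}
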